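# The free Itô formula needs exactly three halves of a derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikitopoulos proved Itô's formula for self-adjoint free Itô processes and functions in a class $NC^2(\mathbb R)\subsetneq C^2(\mathbb R)$. For the same processes, with no nondegeneracy assumption, we prove the formula for every $C^1$ function whose derivative is locally $\frac12$-Hölder. No weaker modulus of continuity suffices. We also determine all continuous $f$ for which $\tau(f(m(t)))$ has locally finite variation for every self-adjoint free Itô process $m$. The main tool is a new a priori estimate on spectral repulsion.

## 1. Introduction

### Setting

We use the framework of [N1]. Let $(\mathcal A,(\mathcal A_t)_{t\ge0},\tau)$ be a filtered tracial $W^*$-probability space with an $n$-dimensional semicircular Brownian motion $(S_1,\dots,S_n)$. Put $\mathcal N=\mathcal A\bar\otimes\mathcal A^{\rm op}$ and $\hat\tau=\tau\bar\otimes\tau^{\rm op}$. We write $\|\cdot\|$ for operator norms and $\|\cdot\|_p$ for noncommutative $L^p$ norms.

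A *free Itô process* is a process $m:\mathbb R_+\to\mathcal A$ with $m(0)\in\mathcal A_0$ and
$$dm=\sum_{i=1}^n u_i\,\#\,dS_i+k\,dt .$$
Here $(a\otimes b)\#c=acb$, and $k$ is adapted and locally Bochner integrable. Each $u_i$ lies in $\Lambda^2$, the closure of the simple adapted biprocesses in $L^2_{\rm loc}(\mathbb R_+;\mathcal N)$. Set
$$K_T=\int_0^T\|k\|\,dt,\qquad A_T=\sum_i\int_0^T\|u_i\|^2\,dt .$$

For $m=m^*\in\mathcal A$, let $X=m\otimes1$ and $Y=1\otimes m$. For $u\in\mathcal N$, define a positive measure on $\mathbb R^2$ by
$$\iint\varphi\,d\rho_{m,u}=\hat\tau\big(u^*\varphi(X,Y)u\big).$$
For a self-adjoint process, $\mu_t$ is the distribution of $m(t)$, and $\rho_t=\sum_i\rho_{m(t),u_i(t)}$.

Divided differences are written $f^{[1]},f^{[2]}$, and $\partial f(m)=f^{[1]}(X,Y)$. The $\alpha$-Hölder seminorm on $\mathbb R$ is $[\,\cdot\,]_\alpha$. The space $C^{1,\alpha}_{\rm loc}$ consists of the $C^1$ functions with locally $\alpha$-Hölder derivative.

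The free Itô formula is
$$
\begin{aligned}
f(m(t))=f(m(0))&+\sum_i\int_0^t(\partial f(m)u_i)\,\#\,dS_i+\int_0^tDf(m)[k]\,ds\\
&+\frac12\sum_i\int_0^t\Delta_{u_i}f(m)\,ds .
\end{aligned}\tag{1}
$$
Here $Df(m)[k]$, written $\partial f(m)\#k$ in [N1], is the Fréchet derivative of the functional calculus. The correction $\Delta_uf(m)$ is recalled in Section 2. The traced formula is
$$
\tau(f(m(t)))-\tau(f(m(0)))=\int_0^t\Big(\tau(f'(m)k)+\frac12\iint\frac{f'(x)-f'(y)}{x-y}\,d\rho_s\Big)ds. \tag{2}
$$

### Previous results

Biane and Speicher [BS] proved (1) for $n=1$ and Fourier transforms of measures with two finite moments. Nikitopoulos [N1] proved (1) for all $n$ and all $f\in NC^2(\mathbb R)$, and (2) for all $f\in C^2(\mathbb R)$. The class $NC^2$ contains $C^{2,\varepsilon}_{\rm loc}$ and the Besov space $\dot B^2_{\infty,1}$, but is strictly smaller than $C^2$ [N2].

Jekel, Kemp and Nikitopoulos [JKN1] extended Itô's formula to much more general processes and to "adapted $C^2$ maps", including those induced by $NC^2$ functions. More recent work develops stochastic integration in $L^p$ [JKN2] and the differential calculus of operator functions [N3]. To my knowledge, $NC^2$ for (1) and $C^2$ for (2) have remained the best classes for general self-adjoint free Itô processes.

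### New results

**Theorem 1.** *Let $m$ be a self-adjoint free Itô process. Let $\frac12\le\alpha<1$, $p=1/(2-2\alpha)$ and $f\in C^{1,\alpha}_{\rm loc}$. Let $f_\varepsilon$ be the mollifications of $f$. For almost every $t$, the limit*
$$\Delta_{u_i(t)}f(m(t)):=\lim_{\varepsilon\to0}\Delta_{u_i(t)}f_\varepsilon(m(t))$$
*exists in $L^p(\tau)$. It agrees with the definition in [N1] when $f\in NC^2$. It belongs to $L^1_{\rm loc}(\mathbb R_+;L^p(\tau))$, and (1) and (2) hold. If $[f']_\alpha<\infty$, then*
$$\sum_i\int_0^T\|\Delta_{u_i}f(m)\|_p\,dt\le C_\alpha[f']_\alpha\big(K_T+\sqrt{A_T}\big)^{1+\alpha}.\tag{3}$$

Thus (1) holds for all $f\in C^{1,1/2}_{\rm loc}$, with correction term in $L^1(\tau)$. For $f\in C^2$, the correction lies in $L^p(\tau)$ for every finite $p$. We do not claim that it is a bounded operator at fixed times, although its time integral is bounded, by (1).

Theorem 1 rests on the following estimate, in which the integrand is $+\infty$ on the diagonal.

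**Theorem 2.** *There is an absolute constant $C$ such that every self-adjoint free Itô process satisfies*
$$\int_0^T\iint\frac{d\rho_t(x,y)}{|x-y|^{1/2}}\,dt\le C\big(K_T+\sqrt{A_T}\big)^{3/2}.$$

For classical Brownian motion $B$, the process $f(B)$ is a semimartingale exactly when $f$ is locally a difference of convex functions [CJPS]. Our third theorem is a free counterpart for traces.

Call a chain $x_0<\dots<x_N$ *short* if $\sum_j\sqrt{x_j-x_{j-1}}\le1$. For a locally Lipschitz $f$ and an interval $I$, put
$$\mathcal V_f(I)=\sup\sum_{j=1}^N|f'(x_j)-f'(x_{j-1})|,$$
where the supremum is over short chains in $I$ of points at which $f$ is differentiable. Call a real Lipschitz function $h$ on $I$ *$\frac32$-semiconvex* if, for some $C$,
$$h'(y)-h'(x)\ge-C\sqrt{y-x}$$
for all $x<y$ in $I$ outside a null set.

**Theorem 3.** *For continuous $f:\mathbb R\to\mathbb R$, the following are equivalent.*

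- (i) *The function $t\mapsto\tau(f(m(t)))$ has locally finite variation for every self-adjoint free Itô process $m$.*
- (ii) *The same holds for all such processes driven by $S_1$ alone with $\|u_1(t)\|\le1$ and $\|k(t)\|\le1$.*
- (iii) *The function $f$ is locally Lipschitz, and $\mathcal V_f(I)<\infty$ for every compact interval $I$.*
- (iv) *On every compact interval, $f$ is a difference of two $\frac32$-semiconvex functions.*

By an *$L^1$-semimartingale* we mean the sum of an $L^1(\tau)$-martingale and an adapted process of locally finite variation in $L^1(\tau)$. Its trace has locally finite variation.

**Corollary 4 (sharpness).** *Let $\omega$ be a concave modulus of continuity. The following are equivalent.*

- (a) *$f(m)$ is an $L^1$-semimartingale for every self-adjoint free Itô process $m$ and every $f\in C^1$ with $|f'(x)-f'(y)|\le\omega(|x-y|)$.*
- (b) *$\omega(r)=O(\sqrt r)$ as $r\downarrow0$.*

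For example, take $f'(x)=|x|^b\sin(1/x)$. For $b=1$, the derivative is locally $\frac12$-Hölder but has infinite variation near $0$. So the free formula holds, although $f(B)$ is not a classical semimartingale. For $0<b<1$, the points $1/(\pi(j+\frac12))$, $N\le j\le2N$, form short chains that violate (iii), so the free formula fails too.

Theorem 3 concerns traces. We do not assert (1) for its whole class of functions.

## 2. Facts used

Let flip be the trace-preserving anti-automorphism of $\mathcal N$ given by $a\otimes b\mapsto b\otimes a$. Call $u$ *symmetric* if $u^{\rm flip}=u^*$.

**(F1)** [BS; N1, §§3.1–3.2]. Free stochastic integrals are martingales, and
$$\Big\|\int_0^T u\#dS_i\Big\|^2\le8\int_0^T\|u\|^2dt,\qquad \Big\|\sum_i\int_0^T u_i\#dS_i\Big\|_2^2=\sum_i\int_0^T\|u_i\|_2^2\,dt .$$
The Itô product rule holds, with $a\,dS_i\,b\,dS_j\,c=\delta_{ij}\,a\tau(b)c\,dt$.

**(F2)** [N1, §3.5]. A free Itô process is self-adjoint if and only if $m(0)$ is self-adjoint and, almost everywhere, $k$ is self-adjoint and each $u_i$ is symmetric. In that case (2) holds for $f\in C^2$.

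**(F3)** [N1, §4]. Formula (1) holds for $f\in NC^2\supset C^\infty$, with $\Delta_{u_i}f(m)\in L^1_{\rm loc}(\mathbb R_+;\mathcal A)$ adapted. The correction is defined as follows. Let $E=\mathrm{id}\otimes\tau^{\rm op}:\mathcal N\to\mathcal A$, which is contractive in every $L^p$ norm. Suppose that on $\sigma(m)^3$
$$f^{[2]}(x,y,z)=\int\varphi_1(x,s)\varphi_2(y,s)\varphi_3(z,s)\,d\nu(s),\qquad\int\prod_j\|\varphi_j(\cdot,s)\|_\infty\,d\nu<\infty .$$
Then, for symmetric $u$,
$$\Delta_uf(m)=2E\int\varphi_1(X,s)\,uu^*\,\varphi_2(Y,s)\varphi_3(X,s)\,d\nu(s),$$
independently of the representation. Polynomials are dense in $NC^2$. Convergence in $NC^2$ implies local $C^2$ convergence and norm convergence of $\Delta_uf(m)$.

**(F4)** [Bi]. The free convolution of a probability measure with the semicircle law of variance $\eta^2$ has a density bounded by $1/(\pi\eta)$.

**(F5)** [BK]. If $B\ge0$ and $u$ belong to $\mathcal N$ and $p\ge1$, Jensen's trace inequality for the contraction $u/\|u\|$ gives
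$$\hat\tau((u^*Bu)^p)\le\|u\|^{2p-2}\,\hat\tau(u^*B^pu).$$

We also note two properties of $\rho_t$. We have $\iint\varphi\,d\rho_{m,u}=\hat\tau(\varphi(X,Y)uu^*)$ and $uu^*\le\|u\|^2$. For symmetric $u$, flip fixes $uu^*$ and interchanges $X$ and $Y$. Hence, for almost every $t$,
$$\rho_t\text{ is symmetric},\qquad\rho_t\le\Big(\sum_i\|u_i(t)\|^2\Big)\,\mu_t\otimes\mu_t .\tag{4}$$

## 3. Proof of Theorem 2

We would like to apply (2) with a bounded $f'=g$ satisfying $g^{[1]}(x,y)\ge|x-y|^{-1/2}$. No such $g$ exists. However, for a given measure $\mu$ we can find a bounded $g_\mu$ for which the deficit in this inequality has uniformly bounded $\mu\otimes\mu$-integral. We obtain $g_\mu$ from the first variation of a concave functional of $\mu$. This allows the test function to move with $\mu_t$.

### 3.1. A concave functional

For $c,v\ge0$ and $0<z\le1$, put
$$\chi(c)=\frac1{1+\sqrt c},\qquad\psi(z,v)=\frac1{\sqrt z}\,\chi\Big(\frac v{\sqrt z}\Big)=\frac1{z^{1/2}+z^{1/4}v^{1/2}},\qquad\Psi(z,v)=\int_0^v\psi(z,v')\,dv' .$$
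Then $0<\psi\le z^{-1/2}$, and $\psi$ decreases in each variable. In particular $\Psi$ is concave in $v$. The function
$$\theta(c)=-\chi'(c)=\frac1{2\sqrt c\,(1+\sqrt c)^2}$$
is decreasing, so $\psi$ is convex in $v$.

Let $\mu$ be a compactly supported probability measure without atoms, with distribution function $F_\mu$. Define
$$\Phi(\mu)=\frac52\int_{\mathbb R}F_\mu(1-F_\mu)\,dx+\int_0^1\!\!\int_{\mathbb R}\Psi\big(z,\mu[x,x+z]\big)\,dx\,dz .\tag{5}$$
Since $\int\mu[x,x+z]\,dx=z$, the second term lies in $[0,\frac23]$. Define also
$$g_\mu^+(x)=\int_0^1\psi(z,\mu[x,x+z])\,dz,\qquad g_\mu^-(x)=\int_0^1\psi(z,\mu[x-z,x])\,dz,$$
$$g_\mu=5\big(F_\mu-\tfrac12\big)+g_\mu^+-g_\mu^- .$$
We have $0\le g_\mu^\pm\le2$ and $|g_\mu|\le5$. Let $f_\mu$ be a primitive of $g_\mu$.

**Lemma 5.** *For any two such measures $\mu,\nu$,*
$$\|g_\mu-g_\nu\|_\infty\le C\|F_\mu-F_\nu\|_\infty^{1/2},\tag{6}$$
$$\int f_\mu\,d(\mu-\nu)\le\Phi(\mu)-\Phi(\nu).\tag{7}$$

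*Proof.* Estimate (6) follows from $|\psi(z,v)-\psi(z,v')|\le z^{-3/4}|v-v'|^{1/2}$.

For (7), let $G=F_\nu-F_\mu$, which has compact support. Concavity of the integrands in (5) gives
$$
\begin{aligned}
\Phi(\nu)-\Phi(\mu)&\le\frac52\int(1-2F_\mu)G\,dx+\int_0^1\!\!\int\psi(z,\mu[x,x+z])\big(G(x+z)-G(x)\big)\,dx\,dz\\
&=-\int g_\mu G\,dx=\int f_\mu\,d(\nu-\mu).\qquad\blacksquare
\end{aligned}
$$

**Lemma 6.** *There is an absolute constant $C_0$ such that, for every such $\mu$ and every $x\in\mathbb R$,*
$$\int_{(x,\infty)}\Big(\frac1{\sqrt{y-x}}-\frac{g_\mu(y)-g_\mu(x)}{y-x}\Big)_+\,d\mu(y)\le C_0 .$$

*Proof.* Fix $x$, drop the subscript $\mu$, and write $y=x+r$. We always have $g(y)-g(x)\ge-4$. So the range $r>1$ contributes at most $5$.

For $0<r\le1$, put
$$M(r)=\mu[x,x+r],\qquad c(r)=\frac{M(r)}{\sqrt r},\qquad H(r)=5+\int_r^1\theta(c(z))\,\frac{dz}z .$$
The set where $M(r)=0$ is $dM$-null, so we consider only $r$ with $M(r)>0$.

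*Step 1: a lower bound for increments.* Since $\psi$ decreases in its first variable,
$$g^+(y)=\int_r^{1+r}\psi\big(z-r,M(z)-M(r)\big)\,dz\ge\int_r^1\psi\big(z,M(z)-M(r)\big)\,dz .$$
Also $g^+(x)\le2\sqrt r+\int_r^1\psi(z,M(z))\,dz$. Convexity of $\psi$ in its second variable now gives
$$g^+(y)-g^+(x)\ge M(r)\int_r^1\theta(c(z))\,\frac{dz}z-2\sqrt r .$$
Since $\psi$ decreases in both variables,
$$g^-(y)\le2\sqrt r+\int_r^1\psi\big(z-r,\mu[x-(z-r),x]\big)\,dz\le2\sqrt r+g^-(x).$$
Therefore $g(y)-g(x)\ge M(r)H(r)-4\sqrt r$, and the integrand in the lemma is at most $r^{-1/2}(5-c(r)H(r))_+$. It remains to bound
$$\int_{\mathcal B}r^{-1/2}\,dM(r),\qquad \mathcal B=\{r\in(0,1]:M(r)>0,\ c(r)H(r)<5\}.$$

*Step 2: counting scales.* On $\mathcal B$ we have $0<c<1$. For integers $l,j\ge0$, let
$$\mathcal B_l=\{r\in\mathcal B:2^{-l-1}<c(r)\le2^{-l}\},\qquad I_j=(2^{-j-1},2^{-j}].$$
On $\mathcal B_l\cap I_j$ we have $M\le2^{-l-j/2}$, so this set has $dM$-measure at most $2^{-l-j/2}$. Hence
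$$\int_{\mathcal B_l\cap I_j}r^{-1/2}\,dM(r)\le\sqrt2\,2^{-l}.\tag{8}$$

Suppose $r_1,\dots,r_q\in\mathcal B_l$ satisfy $r_{i+1}\le r_i/2$. For $i<q$ and $z\in[r_i/2,r_i]$, monotonicity of $M$ gives $0<c(z)\le\sqrt2\,2^{-l}$. Thus $\theta(c(z))\ge2^{l/2}/12$ there. These $q-1$ intervals lie in $[r_q,1]$ and have disjoint interiors, so
$$(q-1)\frac{\log2}{12}\,2^{l/2}\le H(r_q)<\frac5{c(r_q)}<10\cdot2^l .$$
It follows that $q\le181\cdot2^{l/2}$. Treating even and odd $j$ separately, we see that $\mathcal B_l$ meets at most $362\cdot2^{l/2}$ of the intervals $I_j$. By (8),
$$\int_{\mathcal B}r^{-1/2}\,dM(r)\le362\sqrt2\sum_{l\ge0}2^{-l/2}<\infty.\qquad\blacksquare$$

### 3.2. The estimate along the process

Write $\mathcal E(t)=\iint|x-y|^{-1/2}d\rho_t$. Replacing $m$ by $m/L$ multiplies both sides of the desired inequality by $L^{-3/2}$, and the case $A_T=0$ is trivial. So we may assume $K_T+\sqrt{A_T}=1$.

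*Bounded densities.* Suppose first that all $\mu_t$, $t\le T$, have densities bounded by a number $D$. By (4),
$$\int_0^T\mathcal E(t)\,dt\le1+4D<\infty .\tag{9}$$
We must find a bound independent of $D$. By (9), mollification and dominated convergence extend (2) to all $f\in C^{1,1/2}_{\rm loc}$.

Write $g_t=g_{\mu_t}$. Applying (6) to $\mu_t$ and its translates gives $[g_t]_{1/2}\le C\sqrt D$. Weak convergence to an atomless measure implies uniform convergence of distribution functions. So (6) also shows that $t\mapsto g_t$ is continuous in the supremum norm.

Take a partition $0=t_0<\dots<t_N=T$. On $[t_{j-1},t_j]$, apply (2) to $f_{\mu_{t_j}}$. Using (7) and the symmetry of $\rho_t$, we get
$$\sum_j\int_{t_{j-1}}^{t_j}\Big(\tau\big(g_{t_j}(m(t))k(t)\big)+\iint_{x<y}g_{t_j}^{[1]}\,d\rho_t\Big)dt\le\Phi(\mu_T)-\Phi(\mu_0).\tag{10}$$

To bound the right side, let $W_1$ denote the Wasserstein distance. Then
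$$\int|F_{\mu_T}-F_{\mu_0}|\,dx=W_1(\mu_T,\mu_0)\le\|m(T)-m(0)\|_2\le1 .$$
The last inequality follows from (F1). For the first, couple $\mu_T$ and $\mu_0$ by the joint distribution, at the vector $1\in L^2(\tau)$, of left multiplication by $m(T)$ and right multiplication by $m(0)$. Hence the right side of (10) is at most $\frac52+\frac23<4$.

The terms of (10) containing $k$ total at most $5$ in absolute value. Let the mesh tend to zero. Since $|g_{t_j}^{[1]}|\le C\sqrt D\,|x-y|^{-1/2}$, estimate (9) permits dominated convergence, and
$$\int_0^T\iint_{x<y}g_t^{[1]}\,d\rho_t\,dt\le9 .$$
By (4) and Lemma 6,
$$\frac12\int_0^T\mathcal E\,dt\le9+\int_0^T\iint_{x<y}\big(|x-y|^{-1/2}-g_t^{[1]}\big)_+\,d\rho_t\,dt\le9+C_0 .$$

*General case.* Pass to a free product containing $\mathcal A$ and a standard semicircular element $\xi$ free from $\mathcal A$. By associativity of freeness, $(S_i)$ is still a Brownian motion for the filtration $W^*(\mathcal A_t,\xi)$.

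The process $m^\eta=m+\eta\xi$ has the same coefficients $u_i,k$ as $m$. By (F4), the previous case applies to it. As $\eta\downarrow0$, we have $m^\eta(t)\to m(t)$ in norm, so the corresponding measures $\rho_t^\eta$ converge weakly to $\rho_t$. The kernel $|x-y|^{-1/2}$ is nonnegative and lower semicontinuous. Fatou's lemma therefore gives $\int_0^T\mathcal E\,dt\le2(9+C_0)$. This proves Theorem 2. $\blacksquare$

## 4. Proof of Theorem 1

We must control the operator $\Delta_uf(m)$ by the scalar measure $\rho_{m,u}$. We use the almost analytic extensions of Dyn'kin [D] and Helffer–Sjöstrand [HS]. In §§4.1–4.2, any $0<\alpha<1$ and $1\le p<\infty$ are allowed.

### 4.1. Almost analytic extensions

Fix a complex-valued $\phi\in C_c^\infty(\mathbb R)$ with $\int v^j\phi(v)\,dv=\mathrm i^j$ for $j=0,1,2,3$. Fix $\vartheta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $f\in C_c^\infty(\mathbb R)$, $L\ge1$ and $\zeta=a+\mathrm ib$, define
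$$\tilde f(\zeta)=\int f(a+bv)\phi(v)\,dv,\qquad w_f=\frac1\pi\,\bar\partial\big(\vartheta(b/L)\tilde f\,\big).$$
The function $w_f$ has compact support. The Cauchy–Pompeiu formula gives
$$f(x)=\int_{\mathbb C}\frac{w_f(\zeta)}{x-\zeta}\,d^2\zeta\qquad(x\in\mathbb R).\tag{11}$$

We have $\bar\partial\tilde f=\frac12\int f'(a+bv)(1+\mathrm iv)\phi(v)\,dv$, and the moments of $(1+\mathrm iv)\phi$ of orders $0,1,2$ vanish. Consequently
$$|w_f|\le C_f|b|^3,\qquad|w_f|\le C\|f\|_{C^1},\qquad|w_f|\le C\big([f']_\alpha+L^{-1-\alpha}\|f\|_\infty\big)|b|^\alpha\,1_{\{|b|\le2L\}} .\tag{12}$$

We will also use
$$\int_{\mathbb C}\frac{|b|^\alpha\,d^2\zeta}{|x-\zeta|^2|y-\zeta|}=c_\alpha|x-y|^{\alpha-1}\qquad(x\ne y\text{ real}).\tag{13}$$
The integral converges because $0<\alpha<1$, and its form follows by scaling.

### 4.2. The correction term

**Lemma 7.** *Let $m=m^*\in\mathcal A$, let $u\in\mathcal N$ be symmetric, and let $f\in C_c^\infty$. Put*
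$$\beta_f(x,y)=\int_{\mathbb C}\frac{|w_f(\zeta)|\,d^2\zeta}{|x-\zeta|^2|y-\zeta|}.$$
*Then*
$$\|\Delta_uf(m)\|_p\le2\|u\|^{2-2/p}\Big(\iint\beta_f^{\,p}\,d\rho_{m,u}\Big)^{1/p}.$$

*Proof.* We may assume $f\ne0$. By (11),
$$f^{[2]}(x,y,z)=\int\frac{w_f(\zeta)\,d^2\zeta}{(x-\zeta)(y-\zeta)(z-\zeta)} .$$
The first bound in (12) makes this an admissible representation in (F3). By traciality, $E(\varphi(Y)Z)=E(Z\varphi(Y))$ for continuous $\varphi$ and $Z\in\mathcal N$. We may therefore split $(Y-\zeta)^{-1}$ between the two sides of $uu^*$:
$$\Delta_uf(m)=2E\int w_f(\zeta)\,\gamma_\zeta\,uu^*\,\gamma_\zeta\,d^2\zeta,\qquad\gamma_\zeta=(X-\zeta)^{-1}(Y-\zeta)^{-1/2}.\tag{14}$$
The square root is the principal one.

By (12), $\beta_f$ is continuous, and it is strictly positive. Thus
$$B:=\beta_f(X,Y)=\int|w_f|\,\gamma_\zeta^*\gamma_\zeta\,d^2\zeta$$
is positive and invertible. The operators $e_\zeta=\gamma_\zeta B^{-1/2}$ are functions of $(X,Y)$, hence normal, and $\int|w_f|\,e_\zeta^*e_\zeta\,d^2\zeta=1$. Define
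$$\mathcal T(Z)=\int w_f(\zeta)\,e_\zeta Ze_\zeta\,d^2\zeta .$$
For vectors $h,h'$, Cauchy–Schwarz gives
$$|\langle\mathcal T(Z)h,h'\rangle|\le\|Z\|\int|w_f|\,\|e_\zeta h\|\,\|e_\zeta^*h'\|\,d^2\zeta\le\|Z\|\,\|h\|\,\|h'\| .$$
So $\mathcal T$ is a contraction on $\mathcal N$. Since $\hat\tau(\mathcal T(Z)Z')=\hat\tau(Z\mathcal T(Z'))$, it is also a contraction in $L^1$. By interpolation it is a contraction in $L^p$.

Formula (14) says that $\Delta_uf(m)=2E\,\mathcal T(B^{1/2}uu^*B^{1/2})$. Hence
$$\|\Delta_uf(m)\|_p\le2\|B^{1/2}uu^*B^{1/2}\|_p=2\|u^*Bu\|_p ,$$
and (F5) finishes the proof. $\blacksquare$

Say that smooth functions $f_j$ converge to $f$ *$\alpha$-boundedly* if, on each compact interval, they converge in $C^1$ and the $\alpha$-Hölder seminorms of $f_j'$ stay bounded. The mollifications of any $f\in C^{1,\alpha}_{\rm loc}$ converge in this sense.

**Lemma 8.** *Let $m,u$ be as in Lemma 7, and suppose that*
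$$J:=\iint|x-y|^{-(1-\alpha)p}\,d\rho_{m,u}<\infty .$$
*If $f_j\to f$ $\alpha$-boundedly, then $\Delta_uf_j(m)$ converges in $L^p(\tau)$. The limit $\Delta_uf(m)$ does not depend on the sequence and agrees with (F3) when $f\in NC^2$. If $[f']_\alpha<\infty$, then*
$$\|\Delta_uf(m)\|_p\le C_\alpha[f']_\alpha\|u\|^{2-2/p}J^{1/p}.\tag{15}$$

*Proof.* For smooth $f$, the operator $\Delta_uf(m)$ depends only on $f$ near $\sigma(m)$. So we may multiply all $f_j$ by one cutoff function.

Take $L=1$. By (12), $w_{f_j-f_l}\to0$ pointwise as $j,l\to\infty$, and $|w_{f_j-f_l}|\le C'|b|^\alpha$ uniformly in $j,l$. By (13) and dominated convergence, $\beta_{f_j-f_l}\to0$ off the diagonal, with $\beta_{f_j-f_l}\le C'c_\alpha|x-y|^{\alpha-1}$. Since $J<\infty$, the diagonal is $\rho_{m,u}$-null. Lemma 7 and dominated convergence show that $\Delta_uf_j(m)$ is Cauchy in $L^p$.

Interlacing two sequences shows that the limit is unique. If $f\in NC^2$, polynomials converging to $f$ in $NC^2$ also converge $\alpha$-boundedly. This proves agreement with (F3).

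Mollification does not increase $[f']_\alpha$, so it suffices to prove (15) for smooth $f$. Affine functions have zero correction, so assume $f(0)=f'(0)=0$. Then $|f'(x)|\le[f']_\alpha|x|^\alpha$ and $|f(x)|\le[f']_\alpha|x|^{1+\alpha}$. Replace $f$ by $\vartheta(\cdot/R)f$ with $R>\|m\|$. This leaves $\Delta_uf(m)$ unchanged, and increases $[f']_\alpha$ by at most a factor that is independent of $R$, by scaling. Now apply Lemma 7, (12) and (13), and let $L\to\infty$. $\blacksquare$

### 4.3. Passing to the limit

Let $\alpha,p,f$ be as in Theorem 1, so that $(1-\alpha)p=\frac12$. Fix $T$. By Theorem 2, the quantities
$$J_i(t)=\iint|x-y|^{-1/2}\,d\rho_{m(t),u_i(t)}$$
are finite almost everywhere, so Lemma 8 defines $\Delta_{u_i}f(m)$. As an almost everywhere limit, it is strongly measurable and adapted. Hölder's inequality and Theorem 2 give
$$\sum_i\int_0^T\|u_i\|^{2-2/p}J_i^{1/p}\,dt\le A_T^{1-1/p}\Big(\int_0^T\mathcal E\,dt\Big)^{1/p}\le C\big(K_T+\sqrt{A_T}\big)^{1+\alpha}.\tag{16}$$
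Together with (15), this proves (3).

Since $m$ is bounded on $[0,T]$, we may now assume that $f$ has compact support. Formula (1) holds for $f_\varepsilon$. We let $\varepsilon\to0$ in each term.

*Boundary terms.* These converge in norm, because $f_\varepsilon\to f$ uniformly.

*Correction term.* By (15), (16) and dominated convergence, $\Delta_{u_i}f_\varepsilon(m)\to\Delta_{u_i}f(m)$ in $L^1([0,T];L^p(\tau))$.

*Stochastic integrals.* We have $\|\partial f_\varepsilon(m)-\partial f(m)\|\le\|f'_\varepsilon-f'\|_\infty\to0$. Hence $\partial f(m)u_i\in\Lambda^2$, and the integrals converge in norm by (F1).

*Drift term.* The differentiability we need is known (see [N2]), but it also follows directly from (11). For $h\in C_c^\infty$ and $L=1$,
$$Dh(m)[k]=-\int w_h(\zeta)\,(m-\zeta)^{-1}k\,(m-\zeta)^{-1}\,d^2\zeta .$$
Apply Cauchy–Schwarz as in Lemma 7. Then use (12) with exponent $\alpha/2$ and the identity $\int|x-\zeta|^{-2}da=\pi/|b|$. This gives
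$$\|Dh(m)[k]\|\le\|k\|\sup_{x\in\mathbb R}\int\frac{|w_h|\,d^2\zeta}{|x-\zeta|^2}\le C_\alpha\big(\|h\|_\infty+[h']_{\alpha/2}\big)\|k\| .$$
Since $\|f_\varepsilon-f\|_\infty+[f_\varepsilon'-f']_{\alpha/2}\to0$, the derivatives $Df_\varepsilon$ converge uniformly on $\mathcal A_{\rm sa}$. Their limit is therefore the Fréchet derivative $Df$, and the drift integrals converge in norm.

This proves (1). Formula (2) follows from (F2) by dominated convergence, using Theorem 2 and the bound $|(f_\varepsilon')^{[1]}|\le[f']_{1/2}|x-y|^{-1/2}$. $\blacksquare$

**Remark.** The same proof, with $p=1$, gives (1) for $f\in C^{1,\alpha}_{\rm loc}$ with any $\alpha\in(0,1)$, provided $\iint|x-y|^{\alpha-1}d\rho_t$ is locally integrable in $t$. For $m=S_1$, this quantity is a finite constant times $t^{(\alpha-1)/2}$. So for free Brownian motion itself, every $\alpha>0$ suffices.

## 5. Proofs of Theorem 3 and Corollary 4

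### 5.1. A process that detects a short chain

We construct a process whose spectrum consists of finitely many atoms. The noise makes neighbouring atoms repel, and a bounded drift on the two end atoms holds the chain together. Modulating the repulsion makes the atoms vibrate rapidly.

**Lemma 9.** *Let $f:\mathbb R\to\mathbb R$ be continuous, and differentiable at the points of a short chain $x_0<\dots<x_N$ in an open interval $I$. Suppose that*
$$v:=\sum_{j=1}^N|f'(x_j)-f'(x_{j-1})|>0 .$$
*For every $t_0\ge1$ and $T>0$ there is a self-adjoint free Itô process $dm=u\#dS_1+k\,dt$ on $[t_0,t_0+T]$, with spectrum in $I$ and $\|u\|,\|k\|\le1$, such that $\tau(f(m))$ has variation at least $Tv/128$.*

*Proof. Parameters.* For $1\le j\le N$, put $\ell_j=x_j-x_{j-1}$ and $s_j=\sqrt{\ell_j}$. Put $s_0=s_{N+1}=1$ and $s=1+\sum_{j=1}^Ns_j\le2$. Define
$$\delta_j=\frac{s_j+s_{j+1}}{2s}\qquad(0\le j\le N).$$
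Then
$$\sum_j\delta_j=1,\qquad\delta_0,\delta_N\ge\frac14,\qquad\delta_{j-1}\delta_j\ge\frac{\ell_j}{16}.\tag{17}$$
Since $S_1(1)$ has no atoms, there are mutually orthogonal projections $p_0,\dots,p_N\in\mathcal A_1$ with $\tau(p_j)=\delta_j$.

For $1\le j\le N$, choose $\sigma_j\in\{\pm1\}$ with $\sigma_j(f'(x_j)-f'(x_{j-1}))\ge0$. Put $\sigma_0=\sigma_{N+1}=0$ and $\kappa=1/64$. For a large frequency $\Omega$, let
$$\lambda_j(t)=x_j+\frac{\kappa(\sigma_j-\sigma_{j+1})}{\delta_j}\cdot\frac{\sin\Omega t}\Omega,\qquad Q(t)=\sum_{j=0}^N\lambda_j(t)p_j .$$
For $\Omega$ large enough, $\lambda_j\in I$ and $\ell_j/2\le\lambda_j-\lambda_{j-1}\le2\ell_j$ at all times. For $1\le j\le N$, define the continuous functions
$$P_j(t)=\kappa(1+\sigma_j\cos\Omega t),\qquad h_j=\Big(\frac{P_j}{\delta_{j-1}\delta_j(\lambda_j-\lambda_{j-1})}\Big)^{1/2}.$$
Put $P_0=P_{N+1}=0$.

*The process.* Consider the self-adjoint differential
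$$dZ=\sum_{j=1}^Nh_j\,(p_{j-1}\,dS_1\,p_j+p_j\,dS_1\,p_{j-1}).$$
For $a=\sum_ja_jp_j$ with scalar $a_j$, the product rule gives $dZ\,a\,dZ=\Gamma(a)\,dt$, where
$$\Gamma(a)=\sum_{j=0}^N\big(h_j^2\delta_{j-1}a_{j-1}+h_{j+1}^2\delta_{j+1}a_{j+1}\big)p_j .$$
Terms containing $h_0$ or $h_{N+1}$ are omitted.

As in the usual construction of free unitary Brownian motion, solve
$$dU=U\big(\mathrm i\,dZ-\tfrac12\Gamma(1)\,dt\big),\qquad U(t_0)=1 .$$
A continuous adapted solution exists, because by (F1) the Picard map is a contraction on time intervals of a fixed small length. The product rule gives $d(UU^*)=0$. Since $\mathcal A$ is finite, $U$ is unitary.

Put $m=UQU^*$. By the product rule, $dm=u\#dS_1+k\,dt$, with
$$u=\mathrm i\,(U\otimes U^*)\sum_{j=1}^Nh_j(\lambda_j-\lambda_{j-1})(p_{j-1}\otimes p_j-p_j\otimes p_{j-1}),$$
$$k=U\big(\dot Q+\Gamma(Q)-\Gamma(1)Q\big)U^* .$$

*Bounds on the coefficients.* The projections $p_j\otimes p_l$ are mutually orthogonal. So, by (17),
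$$\|u\|^2=\max_j\frac{P_j(\lambda_j-\lambda_{j-1})}{\delta_{j-1}\delta_j}\le2\kappa\cdot2\cdot16=1 .$$
The coefficient of $p_j$ in $U^*kU$ is
$$\dot\lambda_j+\frac{P_{j+1}-P_j}{\delta_j}=\frac\kappa{\delta_j}\big(1_{\{j=0\}}-1_{\{j=N\}}\big).$$
Hence $\|k\|\le4\kappa\le1$.

*The variation.* We have $\tau(f(m(t)))=G(\Omega^{-1}\sin\Omega t)$, where
$$G(r)=\sum_{j=0}^N\delta_j\,f\Big(x_j+\frac{\kappa(\sigma_j-\sigma_{j+1})}{\delta_j}\,r\Big).$$
The function $G$ does not depend on $\Omega$. Summation by parts gives $G'(0)=\kappa v$. The variation of $\tau(f(m))$ is at least
$$\Big(\frac{\Omega T}\pi-2\Big)\,\big|G(1/\Omega)-G(-1/\Omega)\big| .$$
As $\Omega\to\infty$, this tends to $2\kappa Tv/\pi>Tv/128$. $\blacksquare$

### 5.2. Proof of Theorem 3

The implication (i)⇒(ii) is trivial.

**(ii)⇒(iii).** Suppose (iii) fails. We choose a point $a$ and build a process equal to $a1$ on $[0,1]$, followed by stages $l=1,2,\dots$. Stage $l$ will:

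- start and end at $a1$, and stay within $2^{-l}$ of it in norm;
- last a time $O(2^{-l})$ and have $\|u\|,\|k\|\le1$;
- contribute at least $2^l/128$ to the variation of $\tau(f(m))$.

The stages accumulate at a finite time, after which we set $m=a1$. The resulting process is continuous. Its coefficients are bounded and adapted, and are piecewise continuous away from the accumulation time. Hence $u\in\Lambda^2$, and $m$ is a free Itô process contradicting (ii). It remains to construct the stages.

*Case 1: $f$ is not locally Lipschitz.* Choose $a$ such that $f$ is not Lipschitz on any neighbourhood of $a$. For stage $l$, choose $y\ne z$ within $2^{-l}$ of $a$ with $|f(y)-f(z)|\ge4^l|y-z|$. Use a scalar path of unit speed. It goes from $a$ to $y$, traverses the segment between $y$ and $z$ a total of $\lceil2^{-l}/|y-z|\rceil$ times, and returns to $a$.

*Case 2: $f$ is locally Lipschitz and $\mathcal V_f(I)=\infty$ for a compact interval $I$.* If $I_1,I_2$ are the halves of $I$, then
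$$\mathcal V_f(I)\le\mathcal V_f(I_1)+\mathcal V_f(I_2)+2\sup_I|f'| .$$
Repeated bisection gives a point $a$ such that $\mathcal V_f$ is infinite on every neighbourhood of $a$. For stage $l$, choose a short chain in $(a-2^{-l},a+2^{-l})$ with $v\ge4^l$, and use Lemma 9 with $T=2^{-l}$. Precede and follow this process by linear interpolations from and to $a1$, each lasting $2^{-l}$. These are adapted, since the initial value in Lemma 9 lies in $\mathcal A_1$.

**(iii)⇒(iv).** Let $I'$ be the set of points of $I$ where $f$ is differentiable. Let $M$ bound both $\mathcal V_f(I)$ and $|f'|$ on $I'$.

Take any increasing chain in $I'$. Group its steps from left to right into blocks, closing a block as soon as its sum of $\sqrt{x_j-x_{j-1}}$ exceeds $1$. A closed block is a short chain followed by one step, so it contributes at most $3M$ to the variation of $f'$. The remaining block contributes at most $M$. Thus
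$$\sum_j\Big(|f'(x_j)-f'(x_{j-1})|-3M\sqrt{x_j-x_{j-1}}\Big)\le M .$$

For $x\in I'$, let $V(x)$ be the supremum of the left side over chains ending at $x$, including the one-point chain. Then $0\le V\le M$. Appending a step shows that
$$V(y)-V(x)\ge|f'(y)-f'(x)|-3M\sqrt{y-x}\qquad(x<y\text{ in }I').\tag{18}$$
By (18), $V$ has one-sided limits along $I'$. So it has at most countably many discontinuities and is measurable. Again by (18), the primitives of $V+f'$ and of $V$ are $\frac32$-semiconvex. Their difference is $f$, up to a constant.

**(iv)⇒(i).** Fix $T$, and let $R=\sup_{t\le T}\|m(t)\|$. It suffices to treat an $f$ that is $\frac32$-semiconvex on $[-R-1,R+1]$, with constant $C$ and $|f'|\le M$.

For small $\varepsilon$, the mollification $f_\varepsilon$ satisfies $|f_\varepsilon'|\le M$ and $(f_\varepsilon')^{[1]}(x,y)\ge-C|x-y|^{-1/2}$ on $[-R,R]$. By (2), the function
$$t\mapsto\tau(f_\varepsilon(m(t)))+\int_0^t\Big(M\|k(s)\|+\frac C2\,\mathcal E(s)\Big)ds$$
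is nondecreasing on $[0,T]$. The integral is finite by Theorem 2. Letting $\varepsilon\to0$ shows that $\tau(f(m))$ is a difference of two nondecreasing functions. $\blacksquare$

### 5.3. Proof of Corollary 4

Theorem 1 gives (b)⇒(a).

Suppose (b) fails. Since $\omega$ is nondecreasing, there are even integers $N_l$ with
$$N_l\,\omega(N_l^{-2})\to\infty,\qquad\sum_lN_l^{-1}<\infty .$$
Choose disjoint intervals of lengths $N_l^{-1}$ inside a compact interval $I$. On the $l$-th interval, let $g$ be the continuous sawtooth with $N_l$ linear pieces of length $N_l^{-2}$. It starts and ends at $0$, and alternates between the values $0$ and $\omega(N_l^{-2})$. Set $g=0$ elsewhere.

By concavity of $\omega$, each sawtooth has modulus of continuity at most $\omega$. So does $g$, which is their supremum. The vertices of the $l$-th sawtooth form a short chain along which $g$ has variation $N_l\,\omega(N_l^{-2})$. Hence a primitive $f$ of $g$ has $\mathcal V_f(I)=\infty$.

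By Theorem 3, there is a self-adjoint free Itô process $m$ for which $\tau(f(m))$ has infinite variation on a bounded time interval. Therefore $f(m)$ is not an $L^1$-semimartingale. $\blacksquare$

## References

[Bi] P. Biane, *On the free convolution with a semi-circular distribution*, Indiana Univ. Math. J. 46 (1997), 705–718.

[BK] L. G. Brown and H. Kosaki, *Jensen's inequality in semi-finite von Neumann algebras*, J. Operator Theory 23 (1990), 3–19.

[BS] P. Biane and R. Speicher, *Stochastic calculus with respect to free Brownian motion and analysis on Wigner space*, Probab. Theory Related Fields 112 (1998), 373–409.

[CJPS] E. Çinlar, J. Jacod, P. Protter and M. J. Sharpe, *Semimartingales and Markov processes*, Z. Wahrsch. Verw. Gebiete 54 (1980), 161–219.

[D] E. M. Dyn'kin, *An operator calculus based on the Cauchy–Green formula*, Zap. Nauchn. Sem. LOMI 30 (1972), 33–39.

[HS] B. Helffer and J. Sjöstrand, *Équation de Schrödinger avec champ magnétique et équation de Harper*, Lecture Notes in Physics 345, Springer, 1989, 118–197.

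[JKN1] D. A. Jekel, T. A. Kemp and E. A. Nikitopoulos, *A martingale approach to noncommutative stochastic calculus*, arXiv:2308.09856.

[JKN2] D. A. Jekel, T. A. Kemp and E. A. Nikitopoulos, *Noncommutative $L^p$-integrators and stochastic differential equations in $L^p$*, arXiv:2609.23948.

[N1] E. A. Nikitopoulos, *Itô's formula for noncommutative $C^2$ functions of free Itô processes*, Doc. Math. 27 (2022), 1447–1507; erratum, Doc. Math. 28 (2023), 1275–1277; arXiv:2011.08493.

[N2] E. A. Nikitopoulos, *Noncommutative $C^k$ functions and Fréchet derivatives of operator functions*, Expo. Math. 41 (2023), 115–163.

[N3] E. A. Nikitopoulos, *Lexicographic functional calculus and its application to functional calculus calculus*, arXiv:2608.08404.
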